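\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\def\O{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\SS{\mathcal{S}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Hom{{\rm Hom}}
\def\RHom{{\rm RHom}}
\def\End{{\rm End}}
\def\sHom{\underline{\rm Hom}}
\def\sEnd{\underline{\rm End}}
\def\Ind{{\rm Ind}}
\def\Res{{\rm Res}}
\def\Br{{\rm Br}}
\def\Tr{{\rm Tr}}
\def\Nm{{\rm Nm}}
\def\op{{\rm op}}

\begin{document}
\begin{frontmatter}
\title{Splendid Rickard equivalences for blocks with a cyclic hyperfocal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

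\begin{abstract}
Let $b$ be a block of a finite group with defect group $P$, inertial quotient $E$ and a nontrivial cyclic hyperfocal subgroup. We prove that $b$ is splendidly Rickard equivalent to the group algebra of $P\rtimes E$. No further condition is imposed on $P$. This proves Rouquier's conjecture, in its strong form, for cyclic hyperfocal subgroups. For odd $p$, it follows that a block with a nonabelian metacyclic defect group is splendidly Rickard equivalent, and hence globally isotypic, to its Brauer correspondent. The classification of finite simple groups is not used.
\end{abstract}
\end{frontmatter}

\section{Introduction}

We fix a prime $p$, an algebraically closed field $k$ of characteristic $p$, and a complete discrete valuation ring $\O$ of characteristic $0$ whose residue field is $k$.

Brou\'e \cite{Bro} conjectured that a block with an abelian defect group is derived equivalent to its Brauer correspondent. Rickard \cite{Ric96} asked for a {\it splendid} equivalence, because such an equivalence induces equivalences for the centralizers of all $p$-subgroups. When $\O$ is large enough, it also gives a $p$-permutation equivalence and a global isotypy \cite{BP}. Being splendid is a real restriction: Huang \cite{Hua1} found Morita equivalent nilpotent $2$-blocks between which there is no global isotypy.

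Rouquier \cite[A.2]{Rou01} proposed an extension to nonabelian defect groups. If the hyperfocal subgroup $Q$ of a block $b$ of $\O G$ is abelian, then $b$ and its Brauer correspondent in $N_G(Q)$ should be related by a Rickard equivalence which is {\it basic} in the sense of Puig \cite{Pui99}. Splendid equivalences are basic. The first case to consider is that of a cyclic group $Q$. Here the quotient $P/Q$ of the defect group can be any $p$-group.

For $P=Q$ the conjecture is Rouquier's theorem on cyclic blocks \cite{Rou98}. Holloway, Koshitani and Kunugi \cite{HKK} studied examples with $|P:Q|=p$, and Watanabe \cite{Wat} determined the fusion system and the numbers of characters for all cyclic $Q$. Hu and Zhou found an isotypy when $P/Q$ is abelian, and Hu, Zhang and Zhou proved Brou\'e's conjecture when $P$ is abelian; see the introduction of \cite{HZZ}. The closest result is \cite[Theorem 1.3]{HZZ}: for arbitrary $P$, the {\it hyperfocal subalgebra} of $b$ is Rickard equivalent to the group algebra of a Frobenius group with kernel $Q$. We prove the conjecture for the block itself.

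\begin{theorem}\label{main}
Let $b$ be a block of $\O G$ with defect group $P$, inertial quotient $E$ and a nontrivial cyclic hyperfocal subgroup $Q$. Then $\O Gb$ is splendidly Rickard equivalent to $\O(P\rtimes E)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $b$ be a block of $\O G$ with defect group $P$ and cyclic hyperfocal subgroup $Q$.
\begin{enumerate}[{\rm (i)}]
\item Rouquier's conjecture holds for $b$, with a splendid equivalence.
\item If $p$ is odd, then $b$ is splendidly Rickard equivalent to every block with an isomorphic fusion system, and in particular to its Brauer correspondent in $N_G(P)$. For large enough $\O$ these blocks are therefore $p$-permutation equivalent and globally isotypic.
\item For odd $p$, statement {\rm (ii)} applies to every block with a nonabelian metacyclic defect group.
\end{enumerate}
\end{corollary}

The example in \cite{Hua1} shows that the first assertion of (ii) fails for $p=2$.

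We follow Rouquier's strategy \cite{Rou01} of gluing local equivalences and lifting the resulting stable equivalence. Since $P/Q$ is arbitrary, this must be done repeatedly, with little control over the earlier choices. The next theorem makes that possible. Its terms are defined in Section \ref{s2}.

\begin{theorem}\label{lift}
Let $Q$ be a cyclic $p$-group, $E\neq1$ a $p'$-group of automorphisms of $Q$, and $R$ a $p$-group acting on $Q$. Let $H$ be an indecomposable $k$-algebra with an action of $R$ and an $R$-invariant symmetrizing form. Exclude the case in which $|Q|=p^2$, $|E|=p-1$ and $R\neq1$ acts faithfully on $Q$. Then every $R$-graded stable equivalence between $k(Q\rtimes(E\times R))$ and $H\rtimes R$ is induced by a graded derived equivalence.
\end{theorem}

Theorem \ref{lift} is proved in Section \ref{s4}, after a study of crossed products of the Brauer star algebra in Section \ref{s3}. Section \ref{s5} constructs a complex with the required behaviour at all subgroups whose centralizer block is nilpotent. It adapts Puig's treatment of Frobenius inertial quotients \cite[\S10.5]{Lin18}, as does \cite{HZZ}. Section \ref{s6} corrects this complex at the other subgroups. The case excluded in Theorem \ref{lift} arises there at most once, and is handled by a suitable initial choice.

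\medskip\noindent\textbf{Notation and terminology.} Splendid equivalences lift from $k$ to $\O$ \cite[Theorem 5.2]{Ric96}, so we work over $k$. Modules are finitely generated, complexes are bounded and cohomologically indexed, and $\otimes$ means $\otimes_k$. We view the stable category of a symmetric algebra as its bounded derived category modulo perfect complexes, and write $\sHom$ for its morphisms. The Brauer construction of $X$ at $D$ is $X(D)$. We use \cite{Lin18} for block theory and endopermutation modules, and \cite[Chapter 5]{Ben} for support varieties. We use Green's indecomposability theorem in its form for algebras graded by a $p$-group.

\section{The group $P\rtimes E$ and graded equivalences}\label{s2}

\begin{notation}
Let $b$ be as in Theorem \ref{main}. By \cite{Wat}, $p$ is odd, $E$ acts faithfully on $Q$, and $e:=|E|$ is a divisor of $p-1$ greater than $1$. Moreover $P=Q\rtimes R$ with $R=C_P(E)$, and the fusion system of $b$ is that of
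$$L=P\rtimes E=N\rtimes R,\qquad\text{where } N=Q\rtimes E.$$
Until the end of Section \ref{s4} we retain only these groups. Write $|Q|=p^n=em+1$, and let $S$ be the subgroup of order $p$ in $Q$. The centralizer in $P$ of a nontrivial $p'$-element of $L$ is conjugate to $R$.

For a linear character $\chi$ of $E$, let $\varepsilon_\chi\in kE$ be its idempotent and $k_\chi$ the corresponding simple $kL$-module. Put $U_\chi=kN\varepsilon_\chi$. This is a $kL$-module, with $R$ acting by conjugation.
\end{notation}

Part (ii) of the following lemma extends an argument of Carlson \cite{Car} for $p$-groups.

\begin{lemma}\label{group}
Assume that $R\neq1$.
\begin{enumerate}[{\rm (i)}]
\item The poset of elementary abelian subgroups of $P$ of rank at least $2$ is contractible. The group of endotrivial $kP$-modules is infinite cyclic, generated by $\Omega k$.
\item Let $V$ be a $kL$-module with $\sEnd(V)=k$ whose restrictions to $Q$ and to $R$ are endotrivial. Then $V$ is stably isomorphic to some $\Omega^lk_\chi$.
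\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a\equiv1\pmod p$, then $1+a+\dots+a^{p-1}\equiv p\pmod{p^2}$. Hence every element of order $p$ lies in $S\times R$. Let $Z\leq Z(R)$ have order $p$. The inclusions $D\leq DSZ\geq SZ$ contract the poset. Since $p$ is odd, endotrivial modules are detected on elementary abelian subgroups of rank $2$ \cite{CT}. The second assertion now follows from Dade's theorem for abelian groups.

(ii) As $p\nmid\dim V$, we have $V^*\otimes V=k\oplus W$. Here $W$ is free over $Q$ and over $R$, and $\hat H^0(L,W)=0$. For elementary abelian $D\leq R$, the variety of $W$ over $S\times D$ meets the hyperplane $D\otimes k$ trivially. So the variety of $W$ over $P$ is a finite union of lines.

We claim that $E$ permutes these lines freely. By Quillen stratification, each comes from a pair $(D,\ell)$, unique up to $P$-conjugacy, where $\ell$ is a line in $D\otimes k$ and the elementary abelian group $D$ is minimal. If its stabilizer in $E$ is nontrivial, some nontrivial $p'$-element $g\in L$ fixes $(D,\ell)$. Then $\ell$ lies in an eigenspace of $g$, so $D\leq C_P(g)$ or $D=S$. In both cases $W$ is free over $D$, a contradiction.

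By Carlson's connectedness theorem, $\Res_P W$ is stably a direct sum of mutually orthogonal modules, one for each line. Thus $\hat H^0(P,W)$ is a free $kE$-module. It has no nonzero fixed points, so it vanishes and $W$ is projective. By (i), $\Omega^{-l}V$ is stably trivial on $P$ for some $l$. Its nonprojective part is then an indecomposable summand of $\Ind_P^Lk$.
\end{proof}

\begin{notation}\label{graded}
Let $A$ and $A'$ be $R$-graded crossed products with identity components $H$ and $H'$, all four algebras being symmetric. An {\it equivariant} $H$-$H'$-bimodule is a module over the diagonal algebra $\bigoplus_rA_r\otimes(A'_{r^{-1}})^\op$. Such a bimodule $X$ induces a graded $A$-$A'$-bimodule $A\otimes_HX$.

Let $X$ be a complex of equivariant bimodules which are projective on each side. It has two {\it unit maps}
\begin{equation}\label{units}
H'\to\End_H(X),\qquad H\to\End_{H'}(X),
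\end{equation}
whose targets are Hom complexes. We call $X$, or the functor $\Theta=X\otimes_{H'}-$, a {\it graded derived equivalence} from $A'$ to $A$ if both cones are acyclic. We call it a {\it graded stable equivalence} if both cones are perfect over the respective diagonal algebras. In that case it gives a stable equivalence of Morita type over each subgroup of $R$, compatibly with restriction.

Call a complex of $A'$-modules {\it $H'$-perfect} if its restriction to $H'$ is perfect. If $Y$ is $H'$-perfect, then
\begin{equation}\label{tate}
\sHom_{A'}(Y,Y'[i])=\hat H^i(R,\RHom_{H'}(Y,Y')).
\end{equation}
For a graded stable equivalence $\Theta$, adjunction gives a stable isomorphism of $kR$-complexes
\begin{equation}\label{hom}
\RHom_H(\Theta Y,\Theta Y')\cong\RHom_{H'}(Y,Y').
\end{equation}

Let $T$ be a tilting complex over $H$ whose isomorphism class is $R$-invariant. By \cite{Mar}, the algebra $A_T=\End(A\otimes_HT)^\op$ is a crossed product with identity component $\End(T)^\op$, and $T$ determines a graded derived equivalence from $A$ to $A_T$.
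\end{notation}

\begin{notation}\label{trees}
Suppose that $H$ is indecomposable and that $\Theta$ is a graded stable equivalence from $kL$ to $A$. A {\it star complex} over $H$ is a tilting complex with endomorphism algebra isomorphic to $kN$. We need four known facts.
\begin{enumerate}
\item[(B1)] $H$ is a Brauer tree algebra with $e$ edges, and it has a star complex \cite{GR,Ric89}.
\item[(B2)] A stable self-equivalence of Morita type of $kN$ is a shift of a Morita equivalence \cite[Chapter 11]{Lin18}.
\item[(B3)] Any two basic tilting complexes over $H$ are connected by irreducible mutations \cite{Aih}. A perfect complex $T$ with $e$ nonisomorphic indecomposable summands and $\Hom(T,T[i])=0$ for $i\neq0$ is tilting \cite{AH}.
\item[(B4)] If $m>1$, every star complex over $kN$ is obtained from a shift of $kN$ by double mutations \cite{Zvo}.
\end{enumerate}
Double mutations were introduced in \cite{SZ}, and are defined as follows. The summands of a star complex are cyclically ordered, with an irreducible map, or {\it arrow}, $f:T_a\to T_{a+1}$ from each to the next. One replaces $T_a$ by the total complex of the first diagram below, or $T_{a+1}$ by that of the second:
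\begin{equation}\label{double}
T_a\xrightarrow{f}T_{a+1}\xrightarrow{\omega}T_{a+1},\qquad\qquad T_a\xrightarrow{\omega}T_a\xrightarrow{f}T_{a+1}.
\end{equation}
Here $\omega$ spans the socle of the endomorphism ring, and the degrees are $-2,-1,0$ and $0,1,2$ respectively. The result is again a star complex.

Since $e<p$, the group $R$ fixes each indecomposable projective $H$-module up to isomorphism. By (B3) it fixes every summand of every tilting complex, so $A_T$ is always defined.

We say that a star complex $T$ {\it lifts} $\Theta$ if the composite stable equivalence from $kL$ to $A_T$ sends simple modules to simple modules. The composite is then a graded Morita equivalence. Indeed, represent it by an equivariant bimodule without projective summands. The induced bimodule has none either, by Green's theorem, so Linckelmann's theorem \cite[Theorem 2.1]{Lin96} applies. Thus Theorem \ref{lift} will follow once $\Theta$ is shown to be {\it liftable}, that is, lifted by some $T$. If $R=1$, then by (B2) every star complex has a shift which lifts $\Theta$.
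\end{notation}

\section{Structure of crossed products of the Brauer star algebra}\label{s3}

In this section $R=Z$ has order $p$ and acts faithfully on $Q=\langle q\rangle$. We fix a graded stable equivalence $\Theta$ from $kL$ to $A$, as in Notation \ref{trees}.

\begin{notation}
Put $d=p^{n-1}$ and $t=q-1$. A generator of $Z$ acts by the automorphism $\sigma$ with $\sigma(q)=q^{1+d}$, so $\sigma(t)=t+qt^d$. Put
$$N_0=C_N(Z)=Q^p\rtimes E,\quad m_0=\frac{d-1}e,\quad z=\prod_{g\in E}g(t),\quad\omega=\sum_{y\in Q}y.$$
Then $\Lambda:=(kQ)^E=k[z]/(z^{m+1})$ has socle $k\omega$. Let $\bar\Lambda=\Lambda/k\omega$. We write $\Nm$ and $\Tr$ for the norm and trace of $Z$.

Consider the ring of $e\times e$ matrices over $\Lambda$ which are upper triangular modulo $z$. Let $\SS$ be its quotient obtained by reducing the entries above the diagonal modulo $\omega$. Let $\varepsilon_a$ be the diagonal idempotents and $\Pi_a=\SS\varepsilon_a$. Thus $\Hom(\Pi_a,\Pi_c)=\varepsilon_a\SS\varepsilon_c$ is $\bar\Lambda$, $\Lambda$ or $z\Lambda$, according as $a<c$, $a=c$ or $a>c$. The algebra $\SS$ is the path algebra of a cyclic quiver modulo paths of length $p^n$. Its arrows are $f_a=1:\Pi_a\to\Pi_{a+1}$ for $a<e$, and $f_e=z:\Pi_e\to\Pi_1$. Its centre consists of the diagonal matrices whose entries agree modulo $\omega$. Let $\sigma$ act on $\SS$ entrywise.

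Choose an $E$-eigenvector $t_1$ generating $J(kQ)$. Sending each arrow to the corresponding component of $t_1$, after taking $t_1^e$ as generator of $z\Lambda$, gives a $\Lambda$-linear isomorphism $\SS\cong kN$. We have $\sigma(t_1)=yt_1$ with $y\in\Lambda^\times$. Hence the two actions of $\sigma$ differ by conjugation with a diagonal matrix of powers of $y$.
\end{notation}

\begin{lemma}\label{norm}
If $y\in(kQ)^\times$ and $\Nm(y)=1+\gamma\omega$ with $\gamma\in k$, then $\gamma\in\F_p$ and $y\equiv1+\gamma t^{d-1}\pmod{t^d}$. There is $\eta\in\Lambda^\times$ with $\sigma(z)=\eta z$ and $\Nm(\eta)=1+e\omega$.
\end{lemma}

\begin{proof}
The element $t^d$ is fixed by $\sigma$, and $(\sigma-1)kQ\subseteq t^dkQ$. So $\Tr=(\sigma-1)^{p-1}$ kills $t^dkQ$. Expanding the product shows that $\Nm(1+t^dkQ)=1$.

We have $\Br_Z(\Nm(y))=y^p$, since both sides are additive and $p$-semilinear in $y$ and agree on $Q$. Also $\Br_Z(\omega)=t^{p(d-1)}$. Hence $\Nm(y)=1+c^p\omega$ forces $y\equiv1+ct^{d-1}\pmod{t^d}$, and then
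$$\Nm(1+ct^{d-1})=1+c^p\omega.$$
This is a polynomial equation in $c$ of degree at most $p$. Its linear coefficient $\Tr(1+q+\dots+q^{d-1})$ is nonzero. So the possible values of $\gamma$ form an additive group of order at most $p$.

For $y=1+qt^{d-1}$ we have $\sigma(t)=yt$, hence $\Nm(y)t=t$. Thus $\Nm(y)\in1+k\omega$, and the congruence gives $\Nm(y)=1+\omega$. The group of values is therefore $\F_p$. Finally take $\eta=\prod_{g\in E}g(y)$.
\end{proof}

For $\gamma\in\F_p^e$, let $C_\gamma$ be the crossed product generated by $\SS$ and a unit $u$ with
$$usu^{-1}=\sigma(s)\quad(s\in\SS),\qquad u^p=\sum_a(1+\gamma_a\omega)\varepsilon_a.$$

\begin{proposition}\label{model}
For every star complex $T$ over $H$, the graded algebra $A_T$ is isomorphic to some $C_\gamma$.
\end{proposition}

\begin{proof}
We may replace $A$ by $A_T$. By (B2), the restriction of $\Theta$ to the identity components is a shift of a Morita equivalence, whose bimodule is $Z$-invariant. So we can identify $H$ with $\SS$ in such a way that a homogeneous unit $u$ acts as $\sigma$. Then $u^p=\sum\alpha_a\varepsilon_a$ is central in $\SS$ and fixed by $\sigma$.

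Let $Y$ be an $A$-module restricting to $\bigoplus\Pi_a^{n_a}$. An $\SS$-endomorphism of $Y$ has a well-defined determinant in $\Lambda$, because a term of the determinant involving an entry above the diagonal blocks also involves one below them. Write the action of $u$ on $Y$ as an $\SS$-automorphism $f$ composed with the entrywise action of $\sigma$. Then $\prod\alpha_a^{n_a}=\Nm(\det f)$.

Represent $\Theta U_\chi$ and $\Theta k_\psi$ by modules. By \eqref{hom}, $\dim\Hom_H(\Theta U_\chi,\Theta k_\psi)\equiv\delta_{\chi\psi}\pmod p$. So the vectors $(n_a)$ of the modules $\Theta U_\chi$ span $\F_p^e$. Since $\alpha_a^p=\Nm(\alpha_a)$, every $\alpha_a$ is a norm from $\Lambda^\times$. Rescale $u$ so that $\alpha_1=1$. Then all $\alpha_a$ lie in $1+k\omega$, and Lemma \ref{norm} applies.
\end{proof}

\begin{definition}
A {\it star family} is a family $Y=(Y_\chi)$ of $e$ indecomposable $H$-perfect objects in the stable category of $A$ with two properties: $\sEnd(\bigoplus Y_\chi)\cong kN_0$, and each $\RHom_H(Y_\chi,Y_\psi)$ is stably isomorphic to a module on which $Z$ acts trivially. It is {\it represented} if there is a star complex $\bigoplus T_\chi$ over $H$ such that each $Y_\chi$ is stably isomorphic to a complex whose restriction to $H$ is $T_\chi$.
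\end{definition}

The family $(U_\chi)$ is a represented star family for $kL$. Graded stable equivalences preserve star families, by \eqref{hom}.

A star family is cyclically ordered by its arrows $f:Y_a\to Y_{a+1}$. By \eqref{tate}, the graded morphism spaces between its members are $\sHom(Y_a,Y_c)\otimes\hat H^*(Z,k)$. Composition with $f$ therefore maps the graded endomorphisms of $Y_{a+1}$ onto the graded morphisms $Y_a\to Y_{a+1}$, and it follows that $\sHom({\rm Cone}(f),Y_{a+1})$ is one-dimensional. This and the dual statement show that the diagrams \eqref{double} have unique totalizations. So double mutations of star families are well defined.

\begin{proposition}\label{moves}
\begin{enumerate}[{\rm (i)}]
\item $A$ is graded derived equivalent to $C_0$, and hence to $kL$.
\item Let $Y_1,\dots,Y_e$ be a represented star family, numbered in cyclic order from any chosen member. There is a graded derived equivalence from $A$ to $C_0$ which takes each $Y_a$, up to stable isomorphism, to a module extending $\Pi_a$.
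\item The double mutations of a represented star family are represented.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{model} we may assume that $A=C_\gamma$. In (ii) and (iii) we may also assume that the members of the family extend the $\Pi_a$, in some order. We use two moves.

$\bullet$ {\it Rotation.} Let $\rho$ be the automorphism of $\SS$ rotating the quiver by one step. Then $\rho\sigma\rho^{-1}$ is $\sigma$ followed by conjugation with $y=\eta\varepsilon_1+\sum_{a>1}\varepsilon_a$. So $s\mapsto\rho(s)$, $u\mapsto yu$ is an isomorphism from $C_\gamma$ to $C_{(\gamma_e-e,\gamma_1,\dots,\gamma_{e-1})}$.

$\bullet$ {\it Exchange.} For $j<e$, let $T$ be obtained from $\SS$ by replacing $\Pi_j$ with
$$T_j=(\Pi_j\xrightarrow{f_j}\Pi_{j+1}\xrightarrow{\omega}\Pi_{j+1}).$$
Order its summands as $\Pi_1,\dots,\Pi_{j-1},\Pi_{j+1},T_j,\Pi_{j+2},\dots,\Pi_e$. Map each to the next by the shortest path between their terms of degree $0$. Every cycle of these maps is homotopic to multiplication by $z$. On $T_j$, the central element $\omega\varepsilon_{j+1}$ is null-homotopic and $\omega\varepsilon_j$ is not.

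We obtain a homomorphism $\SS\to\End(T)^\op$. It is injective on the socle, and hence bijective, as $T$ and $\SS$ have the same class in the Grothendieck group. It commutes with the entrywise actions of $\sigma$, and on centres it exchanges the entries $j$ and $j+1$. The endomorphism $c\otimes v\mapsto cu\otimes\sigma^{-1}(v)$ of $C_\gamma\otimes_\SS T$ now identifies $(C_\gamma)_T$ with $C_{\gamma'}$, where $\gamma'$ is $\gamma$ with $\gamma_j$ and $\gamma_{j+1}$ exchanged.

Suppose that $w=\gamma_{j+1}-\gamma_j\neq0$, and let $Y$ be a module extending $\Pi_j$. Multiply $u$ by a unit of $\Lambda$ so that it acts on $Y$ as $\sigma$. Then $h=(u-1)\varepsilon_{j+1}$ satisfies $h^p=w\omega\varepsilon_{j+1}$. Right multiplication gives a complex of $C_\gamma$-modules
$$Y\xrightarrow{\,f_jh^{p-1}\,}C_\gamma\varepsilon_{j+1}\xrightarrow{\ h\ }C_\gamma\varepsilon_{j+1}.$$
It is stably isomorphic to $Y[2]$, and $Y[2]\cong Y$ because $Z$ has periodic cohomology. Over $\SS$ we have $C_\gamma\varepsilon_{j+1}=\bigoplus_{i<p}\Pi_{j+1}h^i$, and cancelling isomorphisms leaves $T_j$. Thus after an exchange of {\it distinct} entries, the members of the family are still stably isomorphic to extensions of the projective modules. Each member moves with its entry.

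Write $\gamma_a=el_a$ with $0\leq l_a<p$. If $\gamma\neq0$, move the rightmost maximal $l_a$ to the last position by exchanges of distinct entries, and rotate. This lowers $\sum l_a$, so we eventually reach $C_0$. The same applies to $kL$, which proves (i).

Now let $Y'_a$ be the member extending $\Pi_a$ over $C_0$. Then $u$ acts on it by $s\mapsto\sigma(s)y_a$ with $\Nm(y_a)=1$. By Lemma \ref{norm}, for $a<e$ it acts on $\Hom_\SS(Y'_a,Y'_{a+1})=\bar\Lambda$ by $y\sigma$, where $y\equiv1\pmod{z^{m_0+1}}$. The same lemma gives $\eta\equiv1+\kappa z^{m_0}\pmod{z^{m_0+1}}$ with $\kappa\neq0$. Hence
$$y\sigma(z^i)-z^i=i\kappa z^{i+m_0}+\text{higher terms}.$$
So the valuation $i$ of a nonzero fixed vector satisfies $p\mid i$ or $i\geq m-m_0$. There are $m_0+(m-m_0)/p$ such values in $[0,m)$. By the definition of a star family, $\bar\Lambda$ is the sum of $m_0$ trivial modules and a free module, so this number is also the dimension of the fixed space. All these valuations therefore occur, including $0$.

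We may thus identify $Y'_a$ with $\Pi_a$ so that $f_1,\dots,f_{e-1}$ are $C_0$-homomorphisms. The stable endomorphism algebra of the family is then $\hat H^0(Z,\SS)$. The subspaces $k$ and $k\omega$ are $kZ$-summands of $\Lambda$. So $\hat H^0(Z,\SS)$ is given by the same matrix construction, with $(kQ^p)^E$ in place of $\Lambda$. In particular $f_1,\dots,f_{e-1}$ represent arrows, $\omega$ represents the socle, and $Y'_1,\dots,Y'_e$ is the cyclic order.

Rotating once and returning to $C_0$ by the procedure above changes the order to $Y'_e,Y'_1,\dots,Y'_{e-1}$. Repeating this proves (ii). For (iii), use (ii) to make the given arrow $f_1$. The diagrams \eqref{double} are then complexes of $C_0$-modules which restrict to the corresponding double mutations of $\SS$.
\end{proof}

\section{Proof of Theorem \ref{lift}}\label{s4}

The first lemma uses matrix factorizations \cite{Eis} and the familiar principle that rigid objects are gradable.

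\begin{lemma}\label{grade}
Let $H$ be a Brauer tree algebra with $e$ edges. Let $Y_1,\dots,Y_e$ be indecomposable $H$-perfect objects in the stable category of $H[x]/(x^p)$. Assume that $\sEnd(\bigoplus Y_a)$ is a basic Brauer star algebra, with any exceptional vertex at the centre. Assume also that $x$ acts as zero in it and that $Z(H)$ maps onto each $\sEnd(Y_a)$. Then there is a tilting complex $\bigoplus T_a$ over $H$, with the same endomorphism algebra, such that $Y_a$ is stably isomorphic to $T_a$ with $x$ acting as zero.
\end{lemma}

\begin{proof}
The $H$-perfect objects form the homotopy category of factorizations of $x^p$ by projective $H[[x]]$-modules. Let $K$ be the factorization $(x,x^{p-1})$ over $k[[x]]$. For a factorization $F$, the quotient $\bar F=F/xF$ is a $\Z/2$-graded complex of projective $H$-modules. Both ${\rm Cone}(x:F\to F)$ and $\bar F\otimes K$ map onto $\bar F$ with contractible kernel. They therefore represent the same functor, and are isomorphic. Since $x$ is zero on $Y_a$, this object is a summand of some $\bar F\otimes K$.

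For $\Z/2$-graded complexes $M,M'$ of projective $H$-modules, the same argument gives
$$\Hom(M\otimes K,M'\otimes K)=\Hom(M,M')\oplus\Hom(M,M'[1])\theta.$$
Here $\theta$ is an odd endomorphism of $K$ whose square $-x^{p-2}$ is null-homotopic. So $-\otimes K$ preserves indecomposability, and $Y_a\cong M_a\otimes K$ for an indecomposable $M_a$.

The elements of $Z(H)$ act through the first summand, so $\Hom(M_a,M_a[1])=0$. For $a\neq c$, the space $\sHom(Y_a,Y_c)$ is indecomposable over $Z(H)$, so it equals one of its two summands. It cannot equal the second, because the second summands form an ideal and some composite $Y_a\to Y_c\to Y_a$ is nonzero. Thus $\Hom(M_a,M_c[1])=0$ for all $a,c$.

Let $\partial$ be the differential of $M_a$. For $\lambda\in k^\times$, the vanishing of odd endomorphisms implies that $\lambda\partial$ has an open orbit in the variety of differentials, under the automorphism group of the underlying $\Z/2$-graded module. Since $k^\times$ is irreducible, these orbits coincide. The algebraic group of pairs $(g,\lambda)$ with $g\partial g^{-1}=\lambda\partial$ therefore maps onto $k^\times$. A cocharacter with nontrivial image gives a grading in which $\partial$ has nonzero degree. Hence $M_a$ is obtained from a bounded complex $T_a$ by reducing degrees modulo $2$.

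Now $\sHom(Y_a,Y_c)=\bigoplus_i\Hom(T_a,T_c[2i])$. For $a=c$ this is a truncated polynomial algebra on one homogeneous generator. Its components of opposite degrees are dual, as $H$ is symmetric. So the generator has degree $0$, and the degrees of homogeneous arrows add up to $0$ around the cycle. After even shifts of the $T_a$, all arrows have degree $0$. By (B3), $\bigoplus T_a$ is tilting.
\end{proof}

\begin{proposition}\label{orderp}
Let $R=Z$ have order $p$, and let $\Theta$ be as in Notation \ref{trees}.
\begin{enumerate}[{\rm (i)}]
\item If $Z$ centralizes $Q$, then $\Theta$ is liftable.
\item If $Z$ acts faithfully and $(\Theta U_\chi)$ is represented, then $\Theta$ is liftable.
\item If $Z$ acts faithfully and $m_0>1$, then $(\Theta U_\chi)$ is represented.
\item If $Z$ acts faithfully, there is a star complex $\bigoplus T_\chi$ over $kN_0$ such that the family $(\Theta(kN\otimes_{kN_0}T_\chi))$ is represented.
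\end{enumerate}
\end{proposition}

In (iv), a star complex has endomorphism algebra $kN_0$, and $Z$ acts on the factor $kN$.

\begin{proof}
$\bullet$ {\it A criterion.} Let $\Phi$ and $\Xi$ be graded derived equivalences from $A$ and from $kL$ to a crossed product $C$ with identity component $kN$. Suppose that for each $\chi$, the objects $\Phi\Theta U_\chi$ and $\Xi U_\chi$ are stably isomorphic to extensions of the same indecomposable projective module, and that all indecomposable projectives occur. We claim that $\Theta$ is liftable.

Let $S_\chi$ be the simple $C$-module at the top of these extensions, and let $V$ be its preimage under $\Phi\Theta$ or under $\Xi$. By \eqref{hom}, the $kZ$-module $\varepsilon_\psi V=\Hom_{kN}(U_\psi,V)$ is stably $k$ for $\psi=\chi$, and free otherwise. By (B2), $V$ is endotrivial on $Q$. Lemma \ref{group} shows that $V$ is a shift of a simple module, which must be $k_\chi$.

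Thus $\Xi^{-1}\Phi\Theta(k_\chi)\cong\Omega^{l_\chi}k_\chi$ for some integers $l_\chi$. The function $i\mapsto\dim\hat H^i(L,k_{\psi\chi^{-1}})$ is therefore invariant under translation by $l_\chi-l_\psi$. This function is unbounded, because $E$ acts faithfully on the two-dimensional domain $H^*(P,k)/\sqrt0$. So all $l_\chi$ are equal, and a shift of $\Xi^{-1}\Phi$ provides the lift.

$\bullet$ {\it Centres.} The Cartan matrices of $A$ and $kL$ are divisible by $p$, so their projective centres vanish \cite{LZZ}. Hence $\Theta$ induces a graded isomorphism $Z(kL)\cong Z(A)$, compatible with the actions on the stable categories.

(i) A generator of $Z$ corresponds to a homogeneous central unit $1+x$ of $A$, and $A=H[x]/(x^p)$. Lemma \ref{grade} applies to $(\Theta U_\chi)$. It gives a graded derived equivalence $\Phi$ from $A$ to $kN\otimes kZ=kL$ with $\Phi\Theta U_\chi\cong U_\chi$. Apply the criterion with $\Xi$ the identity.

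(ii) Apply Proposition \ref{moves} (ii) to $(\Theta U_\chi)$ and to $(U_\chi)$, and use the criterion with $C=C_0$.

(iii) By Proposition \ref{moves} (i) we may assume that $A=kL$. Represent $\Theta U_\chi$ by an indecomposable module $Y_\chi$. It is free over $Q$, and $P$ has rank $2$, so its variety is one line. If it were free over $Z$, every $\dim\varepsilon_\psi Y_\chi$ would be divisible by $p$, and hence so would $\dim\End_{kN}(Y_\chi)$. But by \eqref{hom} this dimension is congruent to $m+1$, and $e(m+1)\equiv e-1\not\equiv0\pmod p$. So the line is the one defined by $Z$.

Put $L_0=N_L(Z)=N_0\times Z$. Induction from $L_0$ to $L$ is an equivalence between the stable categories of modules supported on this line. Indeed, the nontrivial terms of the Mackey formula are supported on other lines, which gives full faithfulness. If $Y^0$ is the component of $\Res_{L_0}Y$ on the line, then the cone of $\Ind Y^0\to Y$ has trivial variety, which gives essential surjectivity.

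Write $Y_\chi\cong\Ind Y^0_\chi$ and $\mathcal{E}=\sEnd(\bigoplus Y^0_\chi)\cong kN_0$. The Brauer map $Z(kN)^Z\to Z(kN_0)$ is onto, as one sees on class sums. Transporting by $\Theta$, we find that $Z(kN)^Z$ maps onto $Z(\mathcal{E})$. An element of $Z(kN)^Z$ acts in $\mathcal{E}$ through its truncation to $N_0$. So $Z(kN_0)\to Z(\mathcal{E})$ is onto, and hence bijective. A generator $u$ of $Z$ therefore acts in $\mathcal{E}$ as some $\zeta\in Z(kN_0)$ with $\zeta^p=1$.

For a perfect $kN_0$-complex $T$, let $u$ act on $T$ as $\zeta$, and denote the induced $kL$-complex by $I_\zeta(T)$. Lemma \ref{grade}, with $x=u-\zeta$, gives a star complex $T'$ over $kN_0$ such that $\bigoplus Y_\chi\cong I_\zeta(T')$.

For summands $T_1,T_2$ of a tilting complex, $\RHom_{kN}(I_\zeta T_1,I_\zeta T_2)$ is stably $\Hom(T_1,T_2)$ with trivial action; the other Mackey terms have no Tate cohomology. So the exact functor $I_\zeta$ is fully faithful on the summands of any tilting complex. It sends star complexes to star families and commutes with double mutations. The family $I_\zeta(kN_0)$ is represented by $kN$. If $m_0>1$, then (B4) and Proposition \ref{moves} (iii) show that $I_\zeta(T')$ is represented.

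(iv) Keep this notation, with $m_0$ arbitrary. The functors $\Theta I_1$ and $I_\zeta$ are exact and fully faithful on the summands of each tilting complex. So both preserve the approximation triangles which define irreducible mutations. We have $\Theta I_1(kN_0)\cong I_\zeta(T')$. By (B3), some sequence of mutations leads from $T'$ to $kN_0$. The corresponding sequence starting at $kN_0$ gives $T$ with $\Theta I_1(T)\cong I_\zeta(kN_0)$. This family is represented, and $\End(T)\cong kN_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
We may assume that $R\neq1$. Put $R_0=C_R(Q)$, so that $R/R_0$ is cyclic. Choose $Z\leq Z(R)$ of order $p$, inside $R_0$ if $R_0\neq1$. If $R_0=1$, our hypothesis gives $m_0>1$. By Proposition \ref{orderp}, some star complex $T$ lifts the restriction of $\Theta$ to $Z$. Replace $A$ by $A_T$, and let $V$ be a module representing the preimage of a simple $A$-module. Then $\sEnd(V)=k$, and $V$ is stably one-dimensional over $N\rtimes Z$.

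We claim that $V$ is endotrivial on every elementary abelian subgroup $D$ with $Z\leq D\leq R$. If $R_0=1$, then $D=Z$. Otherwise $D_0=D\cap R_0$ contains $Z$ and has index at most $p$ in $D$.

By Rouquier's theorem \cite[\S4]{Rou11}, a stable equivalence of Morita type between self-injective algebras identifies the identity components of their outer automorphism groups, compatibly with twisting. These components fix all simple modules. So the stable class of $V$ over $k(N\rtimes D)$ is invariant under every connected group of automorphisms of this algebra.

The algebra $kD_0$ is a central tensor factor of $k(N\rtimes D)$. Linear changes of its generators act transitively on the projective rank variety of $D_0$. So $V$ has stable Jordan type $[1]$ at all these points, as it has at $Z$. This is the maximal possible type. Having this type is therefore an open condition, independent of the representative of a point \cite{FPS}.

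If $D=D_0\times\langle u\rangle$, the condition thus holds at some point outside the hyperplane of $D_0$. The automorphisms $u\mapsto u(1+y)$, with $y\in J(kD_0)$, act transitively on the points outside that hyperplane. Hence $V$ has constant stable Jordan type $[1]$ over $D$, and is endotrivial there by \cite[Theorem 5.6]{CFP}. This proves the claim.

By Chouinard's theorem $V$ is endotrivial on $R$, so it is stably $\Omega^lk_\chi$ by Lemma \ref{group}. Restriction to $Q\rtimes Z$ gives $l=0$. Thus $T$ lifts $\Theta$.
\end{proof}

\section{Structure of the source algebra}\label{s5}

We return to the block $b$ of Theorem \ref{main}.

\begin{notation}\label{perm}
Let $\Gamma$ be an $R$-algebra with an $R$-stable basis. Denote by $\PP(\Gamma)$ the category of summands of the $\Gamma\rtimes R$-modules $\Gamma\otimes k\Omega$, where $\Omega$ is a finite $R$-set. For complexes $C,C'$ over $\PP(\Gamma)$ and $D\leq R$, one has
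\begin{equation}\label{brhom}
\Hom_\Gamma(C,C')(D)\cong\Hom_{\Gamma(D)}(C(D),C'(D)),
\end{equation}
as is checked on the modules $\Gamma\otimes k\Omega$.

If $C(D)$ is acyclic for all $D\neq1$, then $\End_\Gamma(C)$ is homotopy equivalent to a complex of free $kR$-modules, by \eqref{brhom} and \cite{Bou98}. So $C$ is perfect over $\Gamma\rtimes R$, by \eqref{tate}. If $C$ is also acyclic, then $\End_\Gamma(C)$ is contractible, and hence so is $C$.
\end{notation}

\begin{notation}\label{source}
Let $A=ikGi$ be a source algebra of $b$, and let $(D,b_D)$, for $D\leq P$, be the Brauer pairs determined by $i$. Since $P\trianglelefteq L$, every $D$ is fully normalized, and $A(D)$ is Morita equivalent to $kC_G(D)b_D$. By \cite{Pui00} we have $A=H\rtimes R$, where the hyperfocal subalgebra $H$ is $P$-stable and contains $Qi$.

Let $s$ be the usual symmetrizing form of $A$, and let $s'$ be its composite with the projection onto $H$. Then $s'=s(c\,\cdot)$ for some $c\in Z(A)$. Projective characters vanish on nontrivial $p$-elements, so $s$ and $s'$ induce the same nonzero form on $A(P)=kZ(P)$. Thus $c$ is a unit, and $H$ has an $R$-invariant symmetrizing form.

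For $D\leq R$, the algebra $H(D)$ inherits such a form for $N_R(D)/D$. It is also indecomposable. Indeed, $A(D)=H(D)\rtimes C_R(D)$ is indecomposable, so $C_R(D)$ permutes the blocks of $H(D)$ transitively, and it fixes one because $H(DC_R(D))\neq0$.

Call $D\leq P$ {\it generic} if it is not conjugate to a subgroup of $R$. Overgroups of generic subgroups are generic. For generic $D$ we have $C_L(D)=C_P(D)$, so $b_D$ is nilpotent.
\end{notation}

\begin{lemma}\label{dade}
There is an $E$-stable indecomposable capped endopermutation $kP$-module $V$ with the following property. For every generic $D$, there is a permutation module $W_D$ for $N_P(D)/D$ such that, as $N_P(D)$-algebras,
$$(\End_k(V)\otimes A)(D)\cong\End_k(W_D)\otimes kC_P(D).$$
\end{lemma}

\begin{proof}
Let $D$ be generic, and put $P'=N_P(D)$, $G'=C_G(D)P'$ and $f=\Br_D(i)$. Then $b_D$ is a nilpotent block of $G'$ with defect group $P'$. Let $f_0$ be a source idempotent belonging to $(P',b_{P'})$. By \cite{Pui88}, $f_0kG'f_0\cong\End_k(V_0)\otimes kP'$ for an endopermutation module $V_0$.

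For $D\leq D'\leq P'$, the block $b_{D'}$ has one simple module. So every local point of $D'$ occurring in $f$ occurs in $f_0$. Hence $kG'f$ is a sum of summands of the bimodules $kG'f_0\otimes_{kD'}kP'$. Under the Morita equivalence with $kP'$, these correspond to $\Ind_{\Delta D'}^{P'\times P'}V_0^*$. By Green's theorem their summands are induced from $\Delta P'$. It follows that $fkG'f\cong\End_k(V_D)\otimes kP'$, where $V_D$ is a capped endopermutation module for $P'/D$. Taking the Brauer construction gives
$$A(D)\cong\End_k(V_D)\otimes kC_P(D).$$
By transitivity of the Brauer construction, the Dade classes $v_D=[V_D]$ are compatible with deflation and restriction. They are compatible with $L$-conjugation, since the automorphisms in $E$ are induced by units of $A$.

We extend this family to all subgroups, by downward induction. We use Bouc's theorem \cite{Bou09}: for odd $p$, a compatible family of Dade classes indexed by the nontrivial subgroups of a $p$-group comes from a Dade class of that group, provided that the poset of elementary abelian subgroups of rank at least $2$ has trivial $H^1(-,\Z)$. The class is unique up to endotrivial classes.

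For $D\leq R$ we have $N_P(D)/D=C_Q(D)\rtimes N_R(D)/D$. This group is cyclic or satisfies Lemma \ref{group} (i). So there is a class $v_D$ compatible with those already defined. It is $E$-stable. This is clear in the cyclic case. Otherwise $g\mapsto{}^gv_D-v_D$ is a homomorphism from $E$ to $\Z[\Omega k]\cong\Z$, and so is zero. We define the classes at the conjugates of $D$ by conjugation. Finally, let $V$ represent $-v_1$.
\end{proof}

\begin{definition}
A {\it relative equivalence} is a complex $X$ of equivariant $H$-$kN$-bimodules with two properties. Its terms lie in $\PP(H)$ on the left and in $\PP(kN^\op)$ on the right. The cones of its unit maps \eqref{units} are homotopy equivalent to complexes over $\PP(kN\otimes kN^\op)$ and $\PP(H\otimes H^\op)$. It is {\it splendid} if the terms of $A\otimes_HX$ are sums of summands of the bimodules $A\otimes_{kD}kL$, $D\leq P$.
\end{definition}

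\begin{proposition}\label{start}
There is a splendid relative equivalence.
\end{proposition}

\begin{proof}
Let $V$ be as in Lemma \ref{dade}. Give $\hat A=\End_k(V)\otimes A$ the diagonal interior $P$-structure. It is $R$-graded, with identity component $\hat H=\End_k(V)\otimes H$. Since $V$ is $E$-stable, $\hat A$ has a $P\times P$-stable basis whose stabilizers are graphs of conjugations in $L$.

As $\hat A(P)\cong kZ(P)$, there is one local point of $P$ on $\hat A$. By Green's theorem, primitive idempotents of $\hat H^P$ remain primitive in $\hat A^P$. So this point contains an element $j\in\hat H^P$. Put $A_2=j\hat Aj$ and $H_2=j\hat Hj$.

$\bullet$ {\it Separability.} The bimodule $A$ is a summand of $A\otimes_{kP}A$, and $k$ is a summand of $V\otimes V^*$. Hence the indecomposable bimodule $\hat A$ is a summand of $\hat A\otimes_{kP}\hat A$. The pieces involving a nonlocal idempotent have zero Brauer construction at $P$, so $\hat A$ is a summand of $\hat Aj\otimes_{kP}j\hat A$. The multiplication map from the latter therefore splits. The homogeneous part of a section is again a section. It follows that $\hat Hj\hat H=\hat H$, and that $H_2\otimes_{kQ}H_2\to H_2$ splits equivariantly.

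$\bullet$ {\it A graded homomorphism $kL\to A_2$.} Let $g$ generate $E$. It is induced by a unit of $A$, and it fixes $V$ and the local point. So there is $x\in A_2^\times$ with $xy=g(y)x$ for all $y\in P$. The components of $x$ of noncentral degree add up to a sum $x'$ of proper relative traces. Thus $x^{-1}x'$ lies in the radical of the local algebra $A_2^P$. Some component of central degree is therefore a unit with the same property.

Since $p\equiv1\pmod e$, we may replace this unit by a large $p$-power of itself. It then lies in $H_2$, and its $e$-th power is a scalar. Rescaling gives the required homomorphism.

$\bullet$ {\it The complement.} For generic $D$ we have $A_2(D)\cong\End_k(W'_D)\otimes kC_P(D)$, where $W'_D$ is a summand of $W_D$. We show by downward induction that $W'_D=k$. This holds for $D=P$. For $D<P$, the induction hypothesis shows that $W'_D$ is the sum of $k$ and a free module for $N_P(D)/D$. A nonzero free summand would give a nonzero idempotent in $\Br_D(\Tr_D^P(A_2^D))$. This is impossible, because $\Tr_D^P(A_2^D)$ is a proper ideal of the local algebra $A_2^P$.

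The map $kN\to H_2$ is a homomorphism of $p$-permutation modules for $(N\times N)\rtimes R$. It is bijective on the Brauer construction at the vertex $\Delta P$ of $kN$, so it is split injective. By comparing dimensions, $kL\to A_2$ is bijective on the Brauer construction at each generic $D$. Multiplying by elements of $L$, the same holds at the graphs of conjugations on $D$. The vertices of the complement are therefore conjugate to subgroups of $\Delta R$. In other words,
\begin{equation}\label{compl}
H_2=kN\oplus Y,\qquad Y\in\PP(kN\otimes kN^\op).
\end{equation}

Let $Y'$ be the kernel of the split surjection $H_2\otimes_{kN}H_2\to H_2$. By \eqref{compl} and the Krull--Schmidt theorem, it restricts to an object of $\PP(kN\otimes kN^\op)$. By separability it is a summand of $H_2\otimes_{kN}Y'\otimes_{kN}H_2$, so it lies in $\PP(H_2\otimes H_2^\op)$.

Now let $M=(V^*\otimes H)j$. This is an equivariant Morita bimodule between $H$ and $H_2$, which we restrict to $kN$ on the right. Its first unit map is the inclusion in \eqref{compl}. Its second is dual to $M\otimes_{kN}M^*\to H$. That map is split surjective, with kernel a summand of some $M\otimes M^*\otimes k\Omega$. The kernel lies in $\PP(H\otimes H^\op)$, because $V^*\otimes V$ is a permutation module.

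$\bullet$ {\it Resolving $V^*$.} This step follows \cite[Theorem 9.11.5]{Lin18}. As $p$ is odd, the Dade group of $P$ is generated by relative syzygies \cite{Bou06}. By \cite[Theorem 1.1]{Hua2}, $V^*$ therefore has an endosplit permutation resolution $\mathbf V$ whose isomorphism class is $E$-stable. Put
$$C=H\otimes_{kQ}\Ind_{\Delta Q}^{Q\times Q}(\mathbf V)\otimes_{kQ}kN,$$
with $R$ acting diagonally. Then $M$ is a summand of $H^0(C)$, and $A\otimes_HC=A\otimes_{kP}\Ind_{\Delta P}^{P\times P}(\mathbf V)\otimes_{kP}kL$.

On the left, $C\cong H\otimes\mathbf V\otimes kE$ has terms in $\PP(H)$. On the right, $H$ lies in $\PP(kQ^\op)$, since conjugation in $L$ preserves the set of nongeneric subgroups. Hence $C$ has terms in $\PP(kN^\op)$.

Decompose $H$ and $kN$ into orbits of $(Q\times Q)\rtimes R$. This writes $\End_H(C)$ and $\End_{kN}(C)$ as sums of complexes induced from restrictions of $\mathbf V^*\otimes\mathbf V$. So both are split as complexes of equivariant bimodules. In particular, the endomorphisms of $C$ up to homotopy are those of $H^0(C)$. Let $X$ be the summand of $C$ corresponding to $M$. Its unit maps are homotopy equivalent to those of $M$, so $X$ is a splendid relative equivalence.
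\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

For $D\leq R$, put $R_D=N_R(D)/D$ and $N_D=C_Q(D)\rtimes E$. Let $X$ be a splendid relative equivalence. By \eqref{brhom}, $X(D)$ is a relative equivalence between $H(D)$ and $kN_D$, for the group $R_D$. Call $X$ {\it good at $D$} if $X(D)$ is a derived equivalence. If $X$ is good at all subgroups of $R$ properly containing $D$, then $X(D)$ is an $R_D$-graded stable equivalence, by Notation \ref{perm}.

A {\it modification at $D$} replaces $X$ by the cone of a map $C\to X$, or by the shifted cone of a map $X\to C$. Here $C$ is induced from a $D$-equivariant complex over $\PP(H\otimes kN^\op)$. The result is again a splendid relative equivalence, because the one-sided Hom complexes involving $C$ have their terms in the categories $\PP$. A modification at $D$ does not change $X(D')$ unless $D'$ is conjugate to a subgroup of $D$.

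Morphisms between Brauer constructions of complexes need not lift. The next lemma shows that those of extreme degree do, after a harmless change of the source or target.

\begin{lemma}\label{top}
Let $C,C'$ be $D$-equivariant complexes over $\PP(H)$ with $\Hom(C(D),C'(D)[l])=0$ for $l>r$. Every morphism $C(D)\to C'(D)[r]$ is the Brauer construction of morphisms $C\otimes\mathbf E\to C'[r]$ and $C\to C'\otimes\mathbf E^*[r]$. Here $\mathbf E$ is a complex of permutation $kD$-modules with $\mathbf E(D)=k$ in degree $0$.
\end{lemma}

\begin{proof}
Remove the contractible summands from the $kD$-complex $\Hom_H(C,C'[r])$, and call the result $F$. Then $F(D)$ has zero differential. By \eqref{brhom}, $F^l$ has no trivial summand for $l>0$. A nonzero element of $F^0(D)$ comes from a trivial summand $k\subseteq F^0$. Take for $\mathbf E$ the subcomplex $k\to F^1\to F^2\to\cdots$.
\end{proof}

\begin{proposition}\label{glue}
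Suppose that $X(D)$ is an $R_D$-graded stable equivalence lifted by a star complex $T$. After finitely many modifications at $D$, the complex $X$ is good at $D$, and $X(D)\cong T$ as a complex of $H(D)$-modules up to homotopy.
\end{proposition}

\begin{proof}
We first find, for each summand $T_a$ of $T$, a $D$-equivariant complex $C_a$ over $\PP(H)$ with $C_a(D)\simeq T_a$. For the projective modules this follows by lifting idempotents from $H(D)$ to $H^D$. A mutation is the cone of a map between sums of summands of a tilting complex, and such a map lifts by Lemma \ref{top}. So the assertion follows from (B3).

Let $\Gamma$ be the diagonal algebra of $(H(D)\rtimes R_D)_T$ and $k(N_D\rtimes R_D)$. Under the derived equivalence defined by $T$, the complex $X(D)$ becomes a complex $M$ of $\Gamma$-modules. For $\mathbf E$ as in Lemma \ref{top}, the Brauer constructions at $D$ of the complexes
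$$\Ind_D^R(C_a\otimes\mathbf E\otimes\varepsilon_\chi kN)$$
become the indecomposable projective $\Gamma$-modules. The same holds with $\mathbf E^*$.

By Lemma \ref{top} and adjunction, modifications at $D$ can therefore perform two operations on $M$. We can take the cone of any map from a projective module placed in the top degree of its cohomology. We can also take the shifted cone of any map to a projective module placed in the bottom degree.

Using projective covers, remove the cohomology in positive degrees. Then remove the cohomology in negative degrees using injective hulls. Now $M$ is a module, and the first operation removes its projective summands. Its stable class has not changed, so it is a Morita bimodule by Notation \ref{trees}. Both of its identity algebras are basic, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with the complex $X$ of Proposition \ref{start}. Go through the conjugacy classes of subgroups $D\leq R$ in order of decreasing size. At each stage $X(D)$ is a graded stable equivalence. Unless we are in the case excluded from Theorem \ref{lift}, it is liftable, and Proposition \ref{glue} makes $X$ good at $D$. This does not affect the subgroups already treated.

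Suppose that the excluded case occurs at $D$. Then $R_D$ has order $p$ and acts faithfully on $C_Q(D)$. This forces $C_R(Q)\leq D$, since $N_{DC_R(Q)}(D)$ centralizes $C_Q(D)$. Thus $D$ is the unique subgroup of index $p$ in $R$ containing $C_R(Q)$. We prepare for this one case when treating $R$.

First make $X$ good at $R$ in any way. Apply Proposition \ref{orderp} (iv) to $X(D)$. It gives a star complex $T'$ over $kN_R$ such that the summands of
$$C=X(D)\otimes_{kN_D}(kN_D\otimes_{kN_R}T')$$
form a represented star family. The Brauer construction of $C$ at $R/D$ is the star complex $T=X(R)\otimes_{kN_R}T'$. Since $R_R=1$, some shift $T[l]$ lifts the stable equivalence given by $X(R)$. By Proposition \ref{glue}, we can modify $X$ at $R$ to a complex $X'$ which is good at $R$ and has $X'(R)\simeq T[l]$.

Lemma \ref{top} now gives an equivariant map $C[l]\otimes\mathbf E\to X'(D)$ which induces a homotopy equivalence at $R/D$. Its cone is perfect, and $\mathbf E$ is stably isomorphic to $k$ because $|R/D|=p$. So the family $(X'(D)\varepsilon_\chi)$ is represented, and $X'(D)$ is liftable by Proposition \ref{orderp} (ii). We continue the induction with $X'$.

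We end with a splendid relative equivalence $X$ which is good at every subgroup of $R$. By Notation \ref{perm}, the cones of both unit maps are contractible. Hence $A\otimes_HX$ is a Rickard complex of $A$-$kL$-bimodules. Its terms are sums of summands of the bimodules $A\otimes_{kD}kL$ with $D\leq P$. So $kGi\otimes_HX$ is a splendid Rickard complex between the block and $kL$, and it lifts to $\O$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Brauer correspondents in $N_G(Q)$ and in $N_G(P)$ have the same fusion system as $b$, and this system determines $P\rtimes E$. If $Q\neq1$, statements (i) and (ii) follow by composing two equivalences from Theorem \ref{main}, and from \cite{BP}.

If $Q=1$, then (i) is trivial and $b$ is nilpotent. For odd $p$ it is splendidly Rickard equivalent to $\O P$, by \cite{Pui88}, \cite{Bou06} and \cite[Theorem 1.2]{Hua2}. This gives (ii).

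Finally, for odd $p$, a saturated fusion system on a nonabelian metacyclic $p$-group has a cyclic hyperfocal subgroup; see \cite[\S8.2]{Sam}. This gives (iii).
\end{proof}

\end{document}
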